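\documentclass[aps,prd,11pt,amssymb,amsmath,nofootinbib]{revtex4-1}
\usepackage{hyperref}

\begin{document}

\title{Sharp limits on gravitationally lensed leptonic CP violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravitational lensing has recently been reported to amplify CP violation (CPV) in neutrino oscillations and to make it sensitive to the lightest neutrino mass $m_l$. We determine how large these effects can be. For any static spherically symmetric lens, $|A^{\rm CP}_{e\mu}|\le\sin2\theta_{23}|\sin\delta_{\rm CP}|$. This limit is $2.9$ times the flat space-time maximum and is not suppressed by $\theta_{13}$. For generic mass splittings, distant Reissner--Nordstr\"om and Hayward lenses can approach it if and only if the source lies within about $0.21$ Einstein radii of the axis. We prove an inequality between travel times and affine lengths that holds for all images of these black holes. It implies that amplification at unsuppressed flux requires an energy resolution $\sigma\lesssim\Delta m^2/E$, and it bounds the imprint of $m_l$ by the same expression in both metrics. At much coarser resolution, the lens can still revive an asymmetry that is averaged away in flat space-time, with an amplitude of up to twice the Jarlskog invariant.
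\end{abstract}

\maketitle

\section{Introduction}

CP violation (CPV) is required by any dynamical explanation of the baryon asymmetry of the Universe \cite{Sakharov}. The amount present in the quark sector appears too small for this purpose, which has directed attention to the leptons \cite{Branco}. In neutrino oscillations, leptonic CPV is measured by
\begin{equation}\label{eq:def}
A^{\rm CP}_{\alpha\beta}=P(\nu_\alpha\to\nu_\beta)-P(\bar\nu_\alpha\to\bar\nu_\beta).
\end{equation}
In vacuum and in flat space-time, this asymmetry cannot exceed $6\sqrt3|J|$, where $J$ is the Jarlskog invariant \cite{Jarlskog}.

Gravity changes the phases of the mass eigenstates \cite{Stodolsky79,Cardall,Fornengo}, and a lens allows several paths to interfere. Swami, Lochan and Patel found that the lensed probabilities depend on the absolute masses, and later added wave packets \cite{Swami20,Swami21}. Two-flavor interference in the Reissner--Nordstr\"om (RN) metric was treated in Ref.~\cite{Alexandre}. The work closest to ours is that of Li, Rong and Wang \cite{LRW}, who computed $A^{\rm CP}_{e\mu}$ for selected RN and Hayward \cite{Hayward} lenses. They concluded from the curves that gravity can amplify CPV, and that the imprint of the lightest mass $m_l$ differs between singular and nonsingular metrics.

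Ref.~\cite{LRW} adds the paths with equal weights and with phases proportional to $m_k^2$, and this prescription remains in use \cite{Acharya,Capobianco}. Crocker, Giunti and Mortlock \cite{CGM} had shown that the relative phase of two paths also contains a term proportional to the energy. They included the magnifications and argued, for a weak-field point lens, that path interference and flavor oscillation approximately factorize. Recent studies also include image weights, the loss of coherence caused by time delays, or winding paths \cite{Araujo,Ahmed}. To our knowledge, the largest lensed CP asymmetry has not been determined. Nor has a strong-field bound been given on what survives a finite energy resolution.

In this work we answer both questions analytically. We find the upper limit of the lensed asymmetry and the exact condition under which distant RN and Hayward lenses approach it. We then bound the amplification and the dependence on $m_l$ in an energy bin, with all images included and without a weak-field expansion. Finally, we show that a lens can restore CPV at resolutions where the ordinary asymmetry has been averaged away.

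Section~\ref{sec:theo} sets up the framework and derives the upper limit. Section~\ref{sec:lens} establishes the required properties of rays in the two metrics. Section~\ref{sec:res} applies them to the asymmetry, and Sec.~\ref{sec:conc} concludes. We set $G=\hbar=c=1$.

\section{Theoretical framework}\label{sec:theo}

\subsection{Neutrino oscillation in flat space-time}

Let $|\nu_\alpha\rangle=\sum_kU^*_{\alpha k}|\nu_k\rangle$, with $U$ in the standard parametrization, so that
\begin{equation}\label{eq:J}
J={\rm Im}(U_{e1}U_{\mu2}U^*_{e2}U^*_{\mu1})
=\tfrac12|U_{e1}U_{e2}U_{e3}|\sin2\theta_{23}\sin\delta_{\rm CP}.
\end{equation}
We assume $J\neq0$. Propagation multiplies $|\nu_k\rangle$ by a complex number $F_k$. Define
\begin{equation}
\Gamma_{jk}=\langle F_jF_k^*\rangle,\qquad N_\alpha=\sum_k|U_{\alpha k}|^2\,\Gamma_{kk},
\end{equation}
where $\langle\cdot\rangle$ is an average over any unresolved variables. Then $N_\alpha$ is the total flux, and
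\begin{equation}\label{eq:P}
P_{\alpha\beta}=\frac1{N_\alpha}\sum_{j,k}U_{\beta j}U^*_{\alpha j}U^*_{\beta k}U_{\alpha k}\,\Gamma_{jk}.
\end{equation}
For antineutrinos, $U$ is replaced by $U^*$. For $\alpha\beta=e\mu$, the coefficient of $\Gamma_{jk}$ has imaginary part $-J$ when $jk=12,23,31$. The other channels differ at most by a sign, so
\begin{equation}\label{eq:A}
A^{\rm CP}_{\alpha\beta}=\pm\frac{4J\,\mathcal S}{N_\alpha},\qquad
\mathcal S={\rm Im}(\Gamma_{12}+\Gamma_{23}+\Gamma_{31}),
\end{equation}
for $\alpha\ne\beta$, with the upper sign for $\alpha\beta=e\mu,\mu\tau,\tau e$.

In flat space-time $F_k=\exp(iEL-im_k^2L/2E)$. At fixed energy, $|\mathcal S|$ is twice the area of a triangle inscribed in the unit circle. This gives the familiar limit $|A^{\rm CP}_{\alpha\beta}|\le6\sqrt3|J|$.

\subsection{Neutrino oscillation in curved space-time}

Consider the metric
\begin{equation}
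ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2\mathcal M(r)}r,\qquad h\equiv\frac r{\sqrt f}.
\end{equation}
The source at $r_S$ and the detector at $r_D$ lie on opposite sides of the lens and are not exactly aligned. We assume that every connecting ray passes a turning point $r_0$. Its impact parameter is $b=h(r_0)$.

For a stationary wave of energy $E$, the phase along a path that sweeps an angle $\psi$ is the reduced action
\begin{equation}
\mathcal L\psi+\sum_{X=S,D}\int_{r_0}^{r_X}\sqrt{E^2-f\left(m^2+\mathcal L^2/r^2\right)}\;\frac{dr}f .
\end{equation}
This expression is stationary in the angular momentum $\mathcal L$, and the integrand vanishes at $r_0$. To first order in $m^2$ we may therefore set $\mathcal L=Eb$ and expand only the explicit $m^2$. Using $|d\psi/dr|=br^{-2}(1-b^2/h^2)^{-1/2}$, we obtain the phase $ET-m^2\Lambda/2E$, where
\begin{equation}\label{eq:TL}
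T=\sum_X\int_{r_0}^{r_X}\frac{dr}{f\sqrt{1-b^2/h^2}},\qquad
\Lambda=\sum_X\int_{r_0}^{r_X}\frac{dr}{\sqrt{1-b^2/h^2}}
\end{equation}
are the travel time and the affine length of the null ray. Summing over the rays $p$ gives
\begin{equation}\label{eq:F}
F_k=\sum_pa_p\exp\left(iET_p-\frac{im_k^2\Lambda_p}{2E}\right).
\end{equation}
Here $|a_p|^2$ is the magnification, and the argument of $a_p$ contains the Morse phase. We work in this standard approximation, namely geometric optics with phases kept to order $m^2$ and with $a_p$ independent of $E$ and $k$. All rays lie in one plane, and reflection in that plane exchanges the helicities. Hence neutrinos and antineutrinos have the same $F_k$, and Eq.~\eqref{eq:A} applies.

The probability used in Ref.~\cite{LRW} is Eq.~\eqref{eq:P} with $a_p=1$, without the term $ET_p$, and without averaging. That term cancels between mass states on one ray, but not between different rays \cite{CGM}.

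\subsection{Upper limit of the CP asymmetry}

Let $\mathbf u$ be a unit vector with positive components. Write $u_kF_k=\xi_k+i\eta_k$ with real vectors $\boldsymbol\xi,\boldsymbol\eta$, and let $\perp$ denote the projection orthogonal to $\mathbf u$. Then
\begin{equation}
{\rm Im}(F_1F_2^*+F_2F_3^*+F_3F_1^*)
=-\frac{\mathbf u\cdot(\boldsymbol\xi\times\boldsymbol\eta)}{u_1u_2u_3}
=-\frac{\mathbf u\cdot(\boldsymbol\xi_\perp\times\boldsymbol\eta_\perp)}{u_1u_2u_3}.
\end{equation}
The modulus of the last numerator is at most $(|\boldsymbol\xi_\perp|^2+|\boldsymbol\eta_\perp|^2)/2$. After averaging, this reads
\begin{equation}\label{eq:master}
|\mathcal S|\le\frac{\sum_ku_k^2\,\Gamma_{kk}-\big\langle|\sum_ku_k^2F_k|^2\big\rangle}{2u_1u_2u_3}.
\end{equation}

For $u_k=|U_{\alpha k}|$, the numerator is $N_\alpha(1-P_{\alpha\alpha})$. Equations~\eqref{eq:J} and \eqref{eq:A} then give
\begin{equation}\label{eq:ceiling}
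\boxed{\;|A^{\rm CP}_{\alpha\beta}|\le C_\alpha(1-P_{\alpha\alpha}),\qquad
C_\alpha=\frac{2|J|}{|U_{\alpha1}U_{\alpha2}U_{\alpha3}|},\qquad
C_e=\sin2\theta_{23}|\sin\delta_{\rm CP}|.\;}
\end{equation}
The form \eqref{eq:F} was not used. The limit therefore holds for any static spherically symmetric metric, any number of rays and any averaging. It also holds for the prescription of Ref.~\cite{LRW}. The combination $\sin2\theta_{23}\sin\delta_{\rm CP}$ is familiar from the decomposition of amplitudes in an arbitrary matter profile \cite{YKT,ARS}. We show in Sec.~\ref{sec:max} that gravity alone can approach it.

For a single triple $(F_1,F_2,F_3)$, the value $C_\alpha$ is reached exactly when $\boldsymbol\xi,\boldsymbol\eta,\mathbf u$ are mutually orthogonal and $|\boldsymbol\xi|=|\boldsymbol\eta|\neq0$. Completeness of this frame gives $\xi_k^2+\eta_k^2\propto1-u_k^2$. Thus optimal triples exist, and all of them satisfy
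\begin{equation}\label{eq:opt}
|F_k|^2\propto\frac{1-|U_{\alpha k}|^2}{|U_{\alpha k}|^2}.
\end{equation}

The choice $u_k=1/\sqrt3$ in Eq.~\eqref{eq:master} gives a second inequality,
\begin{equation}\label{eq:gain}
|A^{\rm CP}_{\alpha\beta}|\le6\sqrt3|J|\;\frac{\frac13\sum_k\Gamma_{kk}}{\sum_k|U_{\alpha k}|^2\,\Gamma_{kk}}.
\end{equation}
A lens can therefore exceed the flat limit only by magnifying the three mass states differently.

\section{Lensing by singular and nonsingular metrics}\label{sec:lens}

In Eq.~\eqref{eq:F}, differences of $\Lambda_p$ make the magnification depend on the mass, while differences of $T_p$ make it oscillate with the energy. We now compare the two. Suppose that for $r>r_*$
\begin{equation}\label{eq:cond}
0<f<1,\qquad f'>0,\qquad h'>0,\qquad f'+2\mathcal M''\ge0 .
\end{equation}
For $r_0>r_*$, the substitution $z=\sqrt{h^2-b^2}$ in Eq.~\eqref{eq:TL} gives
\begin{equation}
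T\pm\Lambda=\sum_X\int_0^{z_X}w_\pm\big(\sqrt{b^2+z^2}\big)\,dz,\qquad w_\pm=\frac{1\pm f}{fh'},
\end{equation}
where $w_\pm$ are regarded as functions of $h$, and $z_X=\sqrt{h(r_X)^2-b^2}$. Therefore
\begin{equation}\label{eq:db}
\frac{d(T\pm\Lambda)}{db}=\sum_X\left[-\frac b{z_X}\,w_\pm\big|_{r_X}+\int_0^{z_X}\frac bh\,\frac{dw_\pm}{dh}\,dz\right].
\end{equation}

We have $d\ln w_+/dr=-[f'h'+f(1+f)h'']/[f(1+f)h']$. Inserting
\begin{equation}
h'=f^{-3/2}\left(f-\tfrac12rf'\right),\qquad h''=f^{-5/2}\left(\tfrac34rf'^2+f\mathcal M''\right),
\end{equation}
we find
\begin{equation}\label{eq:pos}
f^{3/2}\left[f'h'+f(1+f)h''\right]=f\left[f'+(1+f)\mathcal M''\right]+\tfrac14(1+3f)\,rf'^2 .
\end{equation}
The bracket on the right lies between $f'$ and $f'+2\mathcal M''$, so the right-hand side is positive. Hence $w_+$ is positive and decreasing, and so is $w_-=w_+(1-f)/(1+f)$. By Eq.~\eqref{eq:db}, both $T+\Lambda$ and $T-\Lambda$ decrease strictly with $b$. Any two rays with different impact parameters that stay outside $r_*$ thus obey
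\begin{equation}\label{eq:key}
\boxed{\;|\Lambda_p-\Lambda_q|<|T_p-T_q|.\;}
\end{equation}

It remains to find $r_*$. Let $r_{\rm ph}$ be the outermost zero of $h'$, that is, the photon sphere, and set $r_{\rm ph}=0$ if there is none. Since $h$ diverges at a horizon, we have $f>0$ and $h'>0$ for $r>r_{\rm ph}$.

\subsection{Reissner--Nordstr\"om metric}

Here $\mathcal M=M-Q^2/2r$, so that
\begin{equation}
f'=\frac{2(Mr-Q^2)}{r^3},\qquad f'+2\mathcal M''=\frac{2(Mr-2Q^2)}{r^3}.
\end{equation}
The conditions \eqref{eq:cond} hold with $r_*=\max(r_{\rm ph},2Q^2/M)$.

For a black hole, $|Q|\le M$ and $r_{\rm ph}=\tfrac12(3M+\sqrt{9M^2-8Q^2})\ge2M$, so $r_*=r_{\rm ph}$. Rays that cross the photon sphere are captured. Equation~\eqref{eq:key} therefore covers every image, however often it winds around the hole.

\subsection{Hayward metric}

Here $\mathcal M=M/(1+x)$ with $x=2Ml^2/r^3$, and
\begin{equation}
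f'=\frac{2M(1-2x)}{r^2(1+x)^2},\quad
f'+2\mathcal M''=\frac{2M(1-13x+4x^2)}{r^2(1+x)^3},\quad
f^{3/2}h'=1-\frac{3M}{r(1+x)^2}.
\end{equation}
The first two expressions are positive for $x\le1/13$. We may thus take $r_*=\max[r_{\rm ph},(26Ml^2)^{1/3}]$.

A horizon exists for $l^2\le16M^2/27$ \cite{Hayward}. In that case, at $r=5M/2$ we have $x\le256/3375<1/13$ and $r(1+x)^2<3M$, so $h'<0$ there. It follows that $r_{\rm ph}>5M/2$ and $r_*=r_{\rm ph}$. Again every image is covered.

For horizonless objects of either type, we keep the rays that stay outside $r_*$ and treat the core as opaque. The largest strong-field parameters discussed in Ref.~\cite{LRW}, $Q=10^8$~m and $l=10^9$~m at $M=4\times10^4M_\odot$, are of this kind. They give $r_*\simeq3.4\times10^8$~m and $1.2\times10^9$~m, inside the Einstein radius of $4.9\times10^9$~m.

\subsection{Distant source and detector}

We also need some standard results. Let $R=r_Sr_D/(r_S+r_D)$, and let $y>0$ be the source offset in units of the Einstein radius. Take $R/M\to\infty$ at fixed $y$, $r_S/r_D$, and $Q/M$ or $l/M$. The two principal rays then become those of a point lens, with $b_{1,2}=\sqrt{MR}\,(\sqrt{y^2+4}\pm y)$ and \cite{SEF,TN,Swami20}
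\begin{equation}\label{eq:weak}
\begin{gathered}
\frac{a_2}{a_1}=-i\rho,\qquad \rho=\frac{\sqrt{y^2+4}-y}{\sqrt{y^2+4}+y},\qquad \Lambda_1\simeq r_S+r_D,\\
\Delta\Lambda\equiv\Lambda_2-\Lambda_1=2My\sqrt{y^2+4},\qquad
\Delta T\equiv T_2-T_1=\Delta\Lambda-4M\ln\rho .
\end{gathered}
\end{equation}

When $r_*=r_{\rm ph}$, Eq.~\eqref{eq:pos} gives $h''(r_{\rm ph})>0$. The magnifications of the other images then fall geometrically with the winding number \cite{Bozza}, so all sums over rays below converge. In the above limit, $\sum_{p\ge3}|a_p|/|a_1|$ tends to zero.

\section{Analytical results}\label{sec:res}

The numbers in this section are direct evaluations of closed formulas. We use the NuFit-6.0 values \cite{NuFit} adopted in Ref.~\cite{LRW}. For normal (inverted) ordering they are $\theta_{12}=33.68^\circ$, $\theta_{13}=8.56^\circ\,(8.59^\circ)$, $\theta_{23}=43.3^\circ\,(47.9^\circ)$ and $\delta_{\rm CP}=212^\circ\,(274^\circ)$. We write $\Delta m^2_{jk}=m_j^2-m_k^2$. The largest splitting is $\Delta m^2\simeq2.5\times10^{-3}\,{\rm eV}^2$, and the largest mass is $m_h$.

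\subsection{Maximal amplification}\label{sec:max}

Consider a sharp energy and the limit \eqref{eq:weak}. Up to a common factor, and up to corrections that vanish uniformly as $R/M\to\infty$,
\begin{equation}\label{eq:two}
F_k=e^{-i\lambda\Delta m^2_{k1}\tau}\left[1+\rho\,e^{i(\chi-\Delta m^2_{k1}\tau)}\right].
\end{equation}
Here $\tau=\Delta\Lambda/2E$, $\lambda=\Lambda_1/\Delta\Lambda$ and $\chi=E\Delta T-m_1^2\tau-\pi/2$ are evaluated with the exact times and lengths. Clearly
\begin{equation}\label{eq:annulus}
1-\rho\le|F_k|\le1+\rho .
\end{equation}
We show that every triple satisfying Eq.~\eqref{eq:annulus} can be approached, up to a common phase.

Assume the generic case in which $\Delta m^2_{31}/\Delta m^2_{21}$ is irrational. The four numbers
\[
\Delta m^2_{21},\quad\Delta m^2_{31},\quad\lambda\Delta m^2_{21},\quad\lambda\Delta m^2_{31}
\]
are then rationally independent for all but countably many $\lambda$. Since $\lambda$ is continuous in $R/M$ and tends to infinity with it, admissible values occur at arbitrarily large $R/M$. Fix such a configuration, with all lengths measured in units of $M$.

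Now $\tau\propto M/E$, whereas $E\Delta T\propto ME$. Kronecker's theorem states that a linear flow with rationally independent frequencies is dense on the torus \cite{HW}. We can therefore choose $M/E$ so that the four phases $\Delta m^2_{k1}\tau$ and $\lambda\Delta m^2_{k1}\tau$, $k=2,3$, are arbitrarily close to any prescribed values. Increasing $M$ and $E$ in proportion leaves these phases fixed and takes $\chi$ repeatedly through all values modulo $2\pi$.

The three phases inside the brackets of Eq.~\eqref{eq:two} set the three moduli independently. The other two set the relative arguments. This proves the claim. Along this family $E$ can be arbitrarily large, so the neglected corrections of order $m^4\Lambda/E^3$ and $1/ME$ can be made arbitrarily small.

The asymmetry is continuous on the compact set \eqref{eq:annulus}. Its maximum there equals $C_\alpha$ exactly when the set contains an optimal triple. Let $K_\alpha$ be the ratio of the largest to the smallest modulus in Eq.~\eqref{eq:opt}. The condition is
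\begin{equation}
K_\alpha\le\frac{1+\rho}{1-\rho}=\frac{\sqrt{y^2+4}}y .
\end{equation}
Thus distant RN and Hayward lenses, with suitable $M$ and $E$, bring $|A^{\rm CP}_{e\mu}|$ arbitrarily close to $\sin2\theta_{23}|\sin\delta_{\rm CP}|$ if and only if
\begin{equation}\label{eq:ye}
\boxed{\;y\le y_e=2|U_{e3}|\sqrt{\frac{1-|U_{e1}|^2}{|U_{e1}|^2-|U_{e3}|^2}}\simeq0.21 .\;}
\end{equation}

The constant in Eq.~\eqref{eq:ceiling} is therefore optimal. The largest gain over the flat limit is $(3\sqrt3|U_{e1}U_{e2}U_{e3}|)^{-1}\simeq2.9$. The set \eqref{eq:annulus} does not depend on $Q$, $l$, $m_l$ or the mass ordering. The difference between the rows of Table~\ref{tab} comes entirely from the fitted mixing parameters.

\begin{table}[h]
\caption{Limits on $|A^{\rm CP}_{e\mu}|$, the critical source offset, and the largest revival amplitude of Sec.~\ref{sec:rev}.}\label{tab}
\begin{ruledtabular}
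\begin{tabular}{lcccc}
Ordering & Flat limit $6\sqrt3|J|$ & Lensed limit $C_e$ & $y_e$ & Revival $2|J|$\\ \hline
Normal & 0.185 & 0.529 & 0.209 & 0.036\\
Inverted & 0.348 & 0.992 & 0.210 & 0.067
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Finite energy resolution}

We return to arbitrary field strength and include all rays. Let $\langle\cdot\rangle$ be the mean over a bin $[E_1,E_1+\sigma]$ with $E_1\ge m_h$. For a stationary source, wave packets act only through the energy spectrum and need no separate treatment \cite{Stodolsky98}. From Eq.~\eqref{eq:F},
\begin{equation}\label{eq:I}
\begin{gathered}
\Gamma_{jk}=\sum_{p,q}a_pa_q^*\,I^{pq}_{jk},\qquad I^{pq}_{jk}=\frac1\sigma\int_{E_1}^{E_1+\sigma}e^{i\Theta}dE,\\
\Theta=E(T_p-T_q)-\frac Z{2E},\qquad Z=m_j^2\Lambda_p-m_k^2\Lambda_q .
\end{gathered}
\end{equation}
For $p\ne q$, put $\kappa=(\Lambda_p-\Lambda_q)/(T_p-T_q)$, so that $|\kappa|<1$ by Eq.~\eqref{eq:key}. Let $\mu=(\sum_p|a_p|)^2$ be the flux under fully constructive interference. For a positive decreasing function $g$, integration by parts gives
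\begin{equation}\label{eq:parts}
\left|\int_{E_1}^{E_1+\sigma}g\,dH\right|\le2g(E_1)\max|H| .
\end{equation}

Take $j=k$ and $p\neq q$, and regard $I^{pq}_{kk}$ as a function of $m^2=m_k^2$. Since $\partial_E\Theta=(T_p-T_q)(1+\kappa m^2/2E^2)$, we have
\begin{equation}\label{eq:trade}
\frac{\partial\Theta}{\partial m^2}=-\frac\kappa2\,g\,\frac{\partial\Theta}{\partial E},\qquad
g=\left(E+\frac{\kappa m^2}{2E}\right)^{-1}.
\end{equation}
For $m\le E_1$, this $g$ is decreasing and $g(E_1)\le2/E_1$. Hence
\begin{equation}
\left|\frac{\partial I^{pq}_{kk}}{\partial m^2}\right|=\frac{|\kappa|}{2\sigma}\left|\int g\,de^{i\Theta}\right|\le\frac2{\sigma E_1}.
\end{equation}
The right-hand side contains no parameter of the lens. Terms with $p=q$ do not depend on the mass, so $|\Gamma_{jj}-\Gamma_{kk}|\le2\mu\Delta m^2/\sigma E_1$. The numerator and the denominator in Eq.~\eqref{eq:gain} are both weighted means of the $\Gamma_{kk}$. We conclude that
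\begin{equation}\label{eq:res}
\boxed{\;|A^{\rm CP}_{\alpha\beta}|\le6\sqrt3|J|\left(1+\frac{2\mu}{N_\alpha}\,\frac{\Delta m^2}{\sigma E_1}\right).\;}
\end{equation}

The factor $\mu/N_\alpha$ is large only in a dark fringe, where little flux arrives. For two rays it can be removed. Appendix~\ref{app} shows that in this case
\begin{equation}\label{eq:res2}
|A^{\rm CP}_{\alpha\beta}|\le6\sqrt3|J|\exp\left(\frac{24\,\Delta m^2}{\sigma E_1}\right).
\end{equation}

The scale $\sigma\sim\Delta m^2/E$ cannot be lowered. In the family of Sec.~\ref{sec:max}, $M/E$ is fixed, so the energy derivatives of the phases in Eq.~\eqref{eq:two} are bounded by a constant times $E/\Delta m^2$. For any tolerance there is thus a $c>0$, independent of $E$, such that the asymmetry in a bin of width $c\,\Delta m^2/E$ stays within that tolerance of $C_\alpha$.

At $E=10$~MeV, $\Delta m^2/E\simeq2.5\times10^{-10}$~eV. Already for $\sigma=10^{-6}$~eV, Eq.~\eqref{eq:res2} limits the gain to less than one percent.

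\subsection{Dependence on the lightest mass}

Changing $m_l$ at fixed splittings amounts to the shift $m_k^2\to m_k^2+s$ for all $k$. Terms with $p=q$ in Eq.~\eqref{eq:I} are unchanged. For $p\ne q$,
\begin{equation}
\frac{\partial\Theta}{\partial s}=-\frac{\Lambda_p-\Lambda_q}{2E}
=-\frac\kappa{2E}\frac{\partial\Theta}{\partial E}+\frac{\kappa Z}{4E^3}.
\end{equation}
We apply Eq.~\eqref{eq:parts} with $g=1/E$ to the first term, and use $|Z|\le m_h^2\max(\Lambda_p,\Lambda_q)$ in the second. Summing over rays gives
\begin{equation}
\left|\frac{\partial\Gamma_{jk}}{\partial s}\right|\le B\equiv\mu\left(\frac1{\sigma E_1}+\frac{m_h^2\bar\Lambda}{4E_1^3}\right),\qquad
\bar\Lambda=\frac1\mu\sum_{p,q}|a_pa_q|\max(\Lambda_p,\Lambda_q).
\end{equation}

Between lightest masses $0$ and $m_l$ we then have $|\delta\mathcal S|\le3Bm_l^2$ and $|\delta N_\alpha|\le Bm_l^2$. By Eq.~\eqref{eq:A}, the asymmetry changes by exactly $[\pm4J\,\delta\mathcal S-A^{\rm CP}_{\alpha\beta}(0)\,\delta N_\alpha]/N_\alpha(m_l)$. Since $|A^{\rm CP}_{\alpha\beta}(0)|\le1$,
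\begin{equation}\label{eq:ml}
\boxed{\;\left|A^{\rm CP}_{\alpha\beta}(m_l)-A^{\rm CP}_{\alpha\beta}(0)\right|
\le(1+12|J|)\,\frac\mu{N_\alpha}\left(\frac{m_l^2}{\sigma E_1}+\frac{m_l^2m_h^2\bar\Lambda}{4E_1^3}\right),\;}
\end{equation}
with $N_\alpha$ and $m_h$ evaluated at $m_l$.

The second term has the size of the $m^4$ corrections omitted from the phase, which depend on $m_l$ already in flat space-time. The first term is the sensitivity added by the lens, and it has the same bound in the singular and the nonsingular metric.

Take $E_1=10$~MeV, $\bar\Lambda\simeq10^{13}$~km and $m_l=0.03$~eV, as in Ref.~\cite{LRW}. The right-hand side is then below $2\times10^{-4}\mu/N_\alpha$ for every $\sigma\ge10^{-6}$~eV. Outside dark fringes, the large changes with $m_l$ found there do not survive once the phase $ET_p$ and such a bin are included.

\subsection{Revival of CP violation}\label{sec:rev}

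Equation~\eqref{eq:res} compares the lensed asymmetry with the flat maximum. It still allows a large gain over the flat asymmetry in the same bin. This happens when a heavy state on the early ray arrives together with a light state on the late ray. Such cross terms appear in the two-path analysis of Ref.~\cite{CGM}. Here we derive their CP-odd signal and its bandwidth.

Keep the two rays of Eq.~\eqref{eq:weak} and choose a pair with $m_j>m_k$. Define $E_*\gg m_h$ and $\varphi$ by
\begin{equation}
\Delta T=\frac{m_j^2\Lambda_1-m_k^2\Lambda_2}{2E_*^2},\qquad
\varphi=E_*\Delta T\simeq\frac{\Delta m^2_{jk}\Lambda_1}{2E_*}.
\end{equation}
Thus $\varphi$ is the ordinary oscillation phase, which we take to be large. Center the bin at $E_*$. The phase of $I^{12}_{jk}$ is exactly
\begin{equation}
\Theta=-2\varphi-\varphi\,\frac{(E-E_*)^2}{EE_*},
\end{equation}
so $I^{12}_{jk}=e^{-2i\varphi}+O(\varphi\sigma^2/E_*^2)$.

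For a general term $I^{pq}_{ii'}$, the inequality $|\Delta\Lambda|<\Delta T$ gives
\begin{equation}
\frac{\partial_E\Theta}{\Delta T}=p-q+\frac{\Delta m^2_{ii'}}{\Delta m^2_{jk}}+O\left(\frac\sigma{E_*}+\frac{m_h^2}{E_*^2}\right),
\end{equation}
where the implied constants depend only on the ratios of the splittings. The three splittings have distinct moduli. The leading part therefore vanishes only for $I^{pp}_{ii}=1$, for $I^{12}_{jk}$, and for its conjugate $I^{21}_{kj}$.

For all other terms, $\partial_E\Theta$ is monotonic and bounded away from zero. Integration by parts bounds them by $2/(\sigma\min|\partial_E\Theta|)=O(E_*/\sigma\varphi)$. Up to these errors,
\begin{equation}
N_\alpha=(1+\rho^2)|a_1|^2,\qquad \Gamma_{jk}=i\rho\,|a_1|^2e^{-2i\varphi},
\end{equation}
and the other two mass pairs are incoherent. Using $\rho+1/\rho=y^2+2$ in Eq.~\eqref{eq:A}, we obtain
\begin{equation}\label{eq:revival}
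\boxed{\;A^{\rm CP}_{e\mu}=\pm\frac{4J\cos2\varphi}{y^2+2}+O\left(\frac{E_*}{\sigma\varphi}+\frac{\varphi\sigma^2}{E_*^2}\right),\;}
\end{equation}
with the upper sign for $jk=12,23,31$.

Without the lens, the same estimate gives $A^{\rm CP}_{e\mu}=O(E_*/\sigma\varphi)$ at the same baseline. In the range
\begin{equation}
\varphi^{-1}\ll\sigma/E_*\ll\varphi^{-1/2},
\end{equation}
the flat asymmetry is thus averaged away, while the lensed one has amplitude $4|J|/(y^2+2)$. The lens widens the admissible bin by a factor of order $\sqrt\varphi$.

For the weak-field configuration of Ref.~\cite{LRW}, $M=M_\odot$, $r_D=10^8$~km and $r_S=10^{13}$~km. With normal ordering, the pair $jk=31$ revives at $E_*=10$~MeV when $\Delta T\simeq0.13$~m, or $y\simeq10^{-5}$. Then $\varphi\simeq6\times10^{12}$, and the amplitude is essentially $2|J|$.

\section{Conclusion}\label{sec:conc}

We have determined how far a static spherical lens can enhance leptonic CPV. The asymmetry $|A^{\rm CP}_{e\mu}|$ never exceeds $\sin2\theta_{23}|\sin\delta_{\rm CP}|$. For generic splittings, distant RN and Hayward lenses can approach this value exactly when $y\le y_e\simeq0.21$. The amplification reported in Ref.~\cite{LRW} thus persists with the complete phases and image weights, and its optimal factor is $2.9$.

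The energy resolution decides which effects remain. Outside dark fringes, exceeding the flat limit by a finite factor requires $\sigma\lesssim\Delta m^2/E$, and a lens-induced sensitivity to the lightest mass requires $\sigma\lesssim m_l^2/E$. These statements hold with all images of RN and Hayward black holes included, and they do not distinguish a singular center from a regular one. The revival \eqref{eq:revival} survives up to $\sigma\sim E/\sqrt\varphi$.

We have neglected matter effects and rotation of the lens. The attainment of the limit and the revival also assume a pointlike source and detector. In the last example the spatial fringes at the detector are only about $0.3$~nm apart, so these two effects are far beyond present experiments. The upper limit \eqref{eq:ceiling} holds for sources and detectors of any size.

\appendix

\section{Dark fringes for two rays}\label{app}

For two rays, $\Gamma_{kk}$ is the bin average of $H=|a_1+a_2e^{i\Theta}|^2$, where $\Theta=E(T_2-T_1)-m_k^2(\Lambda_2-\Lambda_1)/2E$ is monotonic in $E$. Write $\Theta=\Theta_0+\theta$, with $\theta$ ranging over $[-t,t]$. Then $H=|c_1\cos(\theta/2)+c_2\sin(\theta/2)|^2$ for some complex constants $c_1,c_2$. With $\zeta=\sin t/t$, the mean of $H$ over $\theta$ is
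\begin{equation}
\bar H=\tfrac12(1+\zeta)|c_1|^2+\tfrac12(1-\zeta)|c_2|^2 .
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}
H\le\bar H\left[\frac{1+\cos\theta}{1+\zeta}+\frac{1-\cos\theta}{1-\zeta}\right].
\end{equation}

Each fraction is at most $3$. For $t\ge\pi$, this follows from $|\zeta|\le1/\pi$. For $t\le\pi$, it follows from $\zeta\ge0$, $\cos\theta\ge\cos t$ and $3\zeta\le2+\cos t$. The last inequality holds because $t-3\sin t/(2+\cos t)$ vanishes at $t=0$ and has derivative $(1-\cos t)^2/(2+\cos t)^2\ge0$.

For $E_1\ge m_h$, $|\partial_E\Theta|$ varies by at most a factor of $2$ across the bin. Hence $\bar H\le2\Gamma_{kk}$ and $\max H\le12\,\Gamma_{kk}$. Equations~\eqref{eq:parts} and \eqref{eq:trade} now yield
\begin{equation}
\left|\frac{\partial\Gamma_{kk}}{\partial m_k^2}\right|=\frac{|\kappa|}{2\sigma}\left|\int g\,dH\right|\le\frac{24\,\Gamma_{kk}}{\sigma E_1}.
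\end{equation}
Integrating in $m^2$ gives $\Gamma_{jj}/\Gamma_{kk}\le\exp(24\Delta m^2/\sigma E_1)$ for all $j,k$. Together with Eq.~\eqref{eq:gain}, this proves Eq.~\eqref{eq:res2}.

\begin{thebibliography}{99}
\bibitem{Sakharov} A.~D. Sakharov, JETP Lett. \textbf{5}, 24 (1967).
\bibitem{Branco} G.~C. Branco, R. Gonz\'alez Felipe, and F.~R. Joaquim, Rev. Mod. Phys. \textbf{84}, 515 (2012).
\bibitem{Jarlskog} C. Jarlskog, Phys. Rev. Lett. \textbf{55}, 1039 (1985).
\bibitem{Stodolsky79} L. Stodolsky, Gen. Rel. Grav. \textbf{11}, 391 (1979).
\bibitem{Cardall} C.~Y. Cardall and G.~M. Fuller, Phys. Rev. D \textbf{55}, 7960 (1997).
\bibitem{Fornengo} N. Fornengo, C. Giunti, C.~W. Kim, and J. Song, Phys. Rev. D \textbf{56}, 1895 (1997).
\bibitem{Swami20} H. Swami, K. Lochan, and K.~M. Patel, ``Signature of neutrino mass hierarchy in gravitational lensing,'' arXiv:2002.00977.
\bibitem{Swami21} H. Swami, K. Lochan, and K.~M. Patel, ``Aspects of gravitational decoherence in neutrino lensing,'' arXiv:2106.07671.
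\bibitem{Alexandre} J. Alexandre \emph{et al.}, ``Flavour interferometry in Reissner--Nordstr\"om background,'' arXiv:2508.05561.
\bibitem{LRW} Z.-W. Li, S.-J. Rong, and Y.-R. Wang, ``Gravitational-lensing-modulated leptonic CP violation,'' arXiv:2603.23824.
\bibitem{Hayward} S.~A. Hayward, Phys. Rev. Lett. \textbf{96}, 031103 (2006).
\bibitem{Acharya} B.~K. Acharya and U.~K. Dey, ``Gravitational lensing of neutrinos through the lens of decoherence,'' arXiv:2609.18202.
\bibitem{Capobianco} R. Capobianco and R.~C.~R. de Lima, ``Neutrino oscillation in a static dihole geometry,'' arXiv:2610.41960.
\bibitem{CGM} R.~M. Crocker, C. Giunti, and D.~J. Mortlock, Phys. Rev. D \textbf{69}, 063008 (2004), arXiv:hep-ph/0308168.
\bibitem{Araujo} A.~A. Ara\'ujo Filho, ``Quantum geometric signatures in neutrino dynamics around a holonomy black hole,'' arXiv:2609.09079.
\bibitem{Ahmed} F. Ahmed, A. Al-Badawi, and \.I. Sakall\i, ``Kalb-Ramond black bounces: throat-blind shadows and throat-sensitive neutrinos,'' arXiv:2611.18697.
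\bibitem{YKT} H. Yokomakura, K. Kimura, and A. Takamura, ``Overall feature of CP dependence for neutrino oscillation probability in arbitrary matter profile,'' arXiv:hep-ph/0207174.
\bibitem{ARS} E.~Kh. Akhmedov, S. Razzaque, and A.~Yu. Smirnov, ``Mass hierarchy, 2-3 mixing and CP-phase with huge atmospheric neutrino detectors,'' arXiv:1205.7071.
\bibitem{SEF} P. Schneider, J. Ehlers, and E.~E. Falco, \emph{Gravitational Lenses} (Springer, 1992).
\bibitem{TN} R. Takahashi and T. Nakamura, Astrophys. J. \textbf{595}, 1039 (2003).
\bibitem{Bozza} V. Bozza, Phys. Rev. D \textbf{66}, 103001 (2002); V. Bozza and G. Scarpetta, Phys. Rev. D \textbf{76}, 083008 (2007).
\bibitem{NuFit} I. Esteban \emph{et al.}, J. High Energy Phys. 12 (2024) 216.
\bibitem{HW} G.~H. Hardy and E.~M. Wright, \emph{An Introduction to the Theory of Numbers} (Oxford University Press), Chap.~XXIII.
\bibitem{Stodolsky98} L. Stodolsky, Phys. Rev. D \textbf{58}, 036006 (1998).
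\end{thebibliography}

\end{document}
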